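\documentclass[a4paper,12pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumitem,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ou}{\overline{u}}
\newcommand{\uu}{\underline{u}}
\newcommand{\om}{\overline{m}}
\newcommand{\um}{\underline{m}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\title{\bf Well-posedness beyond blow-up for scalar conservation laws with an arbitrary smooth flux}
\author{Claude}
\date{Autonomous unpublished manuscript}

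\begin{document}
\maketitle

\begin{abstract}
When no growth condition is imposed on the flux, entropy solutions of $\pa_tu+\dv f(x,u)=0$ can blow up in finite time, and Kru\v{z}kov's inequalities then cease to determine them. Well-posedness beyond blow-up was known for product fluxes in one dimension, and the multi-dimensional case was open. We prove global existence, uniqueness and $L^1$ contraction for every $C^2$ flux vanishing at $u=0$, on every open subset of $\R^d$ and for all integrable data, with no sign condition. The solution is characterized as a common limit of subsolutions bounded above and supersolutions bounded below. A new notion of solution is needed: for $d\geq2$ we give a flux $g(x)u^2$ and a bounded datum for which no Kru\v{z}kov solution with locally integrable flux exists. For compactly supported $g$ we also find the exact condition under which mass is conserved.
\end{abstract}

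\tableofcontents

\section{Introduction}

The well-posedness theory of scalar conservation laws, due to Kru\v{z}kov \cite{Kr}, rests on an a priori bound in $L^\infty$. If the flux depends on the space variable, this bound requires a growth condition, and without one the theory stops at the first blow-up time. Our aim is to continue the solution for all time, in any dimension, with no growth or convexity assumption.

We consider the problem
\begin{align}
\pa_tu+\dv f(x,u)&=0 &&\text{for } t>0,\ x\in\Omega,\label{eq}\\
u(0,x)&=u_0(x) &&\text{for } x\in\Omega,\label{ic}
\end{align}
under the sole hypothesis
\begin{equation}\tag{H}\label{H}
\Omega\subset\R^d\text{ is open},\qquad f\in C^2(\Omega\times\R;\R^d),\qquad f(x,0)=0 .
\end{equation}
The main case is $\Omega=\R^d$. Kru\v{z}kov's inequalities read, for $k\in\R$,
\begin{equation}\label{K}
\pa_t|u-k|+\dv\big[\sgn(u-k)(f(x,u)-f(x,k))\big]+\sgn(u-k)\dv_xf(x,k)\leq0 .
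\end{equation}

Global bounded solutions are obtained in \cite{Kr} from a lower bound on $\pa_u\dv_xf$. In one dimension this can be replaced by a coercivity assumption \cite{CPS}. Unbounded integrable solutions have been treated by renormalization when $f$ does not depend on $x$ \cite{BCW}, and by the kinetic formulation under bounds on the derivatives of $f$ \cite{Da}. Outside these classes the behaviour changes. For a one-dimensional drift with a power nonlinearity, mass condenses at a point in finite time \cite{CDT}. Recently Ghoshal, Sylla and Venkatesh \cite{GSV} showed that, after blow-up, \eqref{K} may have infinitely many solutions with the same bounded datum, and that global weak solutions may fail to exist. They restore well-posedness for $d=1$ and $f=g(x)h(u)$, with $h$ strictly convex and under assumptions on the growth of $h$ and on the zeros of $g$. Their proof uses front tracking and a Lax-type condition at these zeros. They leave the theory in several dimensions open \cite[Section 5]{GSV}. This leads to the following question:
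\begin{equation}\tag{\textbf{Q}}\label{Q}
\parbox{13cm}{\emph{Is there a notion of entropy solution for which \eqref{eq}--\eqref{ic} is globally well posed in any dimension, for fluxes which allow blow-up?}}
\end{equation}

Our results are the following.
\begin{itemize}
\item The answer to \eqref{Q} is yes, for every flux satisfying \eqref{H} and every $u_0\in L^1(\Omega)$ (Theorem \ref{thm:main}). We call the solutions \emph{Perron solutions}, by analogy with the Dirichlet problem for harmonic functions. They form an order preserving contraction semigroup in $L^1$. No regularity of $\pa\Omega$ is needed.
\item The Perron solution is the classical entropy solution up to blow-up. Afterwards it satisfies \eqref{K} wherever the flux has a locally integrable majorant (Theorem \ref{thm:prop}). It is also the limit of vanishing damping (Corollary \ref{cor:damp}).
\item Mass may be lost through infinite values of $u$. For $f=g(x)u^2$ with $g$ compactly supported, we give a necessary and sufficient condition on the flow of $g$ for all nonnegative solutions to conserve mass (Theorem \ref{thm:mass}).
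\item For $d\geq2$, question \eqref{Q} cannot be answered by adding a selection rule to \eqref{K}, as is done in \cite{GSV} for $d=1$. Indeed \eqref{K} may have no solution at all, even for $f=g(x)u^2$ and a bounded datum (Theorem \ref{thm:non}).
\end{itemize}
Non-integrable data are covered only under a condition of finite speed at infinity (Corollary \ref{cor:loc}). Some restriction is unavoidable, since a bounded datum can blow up at all points at the same time \cite{GSV}.

The construction alternates the classical evolution with truncations from above and from below. For nonnegative data this is a monotone process. It yields a minimal solution, like the proper solutions of nonlinear heat equations \cite{GV}. For data which change sign, the two truncations can be removed in either order, and the main point is to prove that the two limits agree. We work with the kinetic formulation \cite{LPT,Pe,Da} and treat high and low values separately, as Carrillo \cite{Ca} does for the Dirichlet problem. The error is the entropy dissipation at the separating level, for which no decay at large levels is available. Two observations remove it. The kinetic measure of an unbounded solution is determined only up to a measure independent of the kinetic variable, so we may use the least one. And the separating level may depend on $(t,x)$, so it can be placed where this least measure is small.

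Section \ref{sec:def} contains the definitions and the comparison principle, and Section \ref{sec:main} the well-posedness theorem. Sections \ref{sec:mass} and \ref{sec:non} are devoted to the flux $g(x)u^2$.

\section{Subsolutions, supersolutions and Perron solutions}\label{sec:def}

In this section we define the solutions and prove their uniqueness. We write $Q_T=(0,T)\times\Omega$ and $Q=Q_\infty$, and we denote by $C_c^+$ the set of nonnegative functions in $C_c(\Omega)$. Limits as $t\to0$ are essential limits. The left-hand side of \eqref{K} is the sum of
\begin{align*}
E_k^+[u]&=\pa_t(u-k)^++\dv\big[\one_{u>k}(f(x,u)-f(x,k))\big]+\one_{u>k}\dv_xf(x,k),\\
E_k^-[u]&=\pa_t(k-u)^++\dv\big[\one_{u<k}(f(x,k)-f(x,u))\big]-\one_{u<k}\dv_xf(x,k).
\end{align*}
The first is a distribution as soon as $u$ is locally bounded above, and the second as soon as $u$ is locally bounded below. The change $u\mapsto-u$, $f\mapsto-f(x,-u)$ exchanges them.

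\begin{definition}[cf. \cite{BK}]
A subsolution is a measurable function $v$ with values in $[-\infty,\infty)$, locally bounded above, such that $E_k^+[v]\leq0$ for all $k\in\R$. A supersolution is a measurable function $w$ with values in $(-\infty,\infty]$, locally bounded below, such that $E_k^-[w]\leq0$ for all $k\in\R$.
\end{definition}

We shall use two elementary facts, together with their counterparts for $E_k^-$.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} If $\max(v,k)$ is locally Lipschitz, then $E_k^+[v]=\one_{v>k}\big(\pa_tv+\dv f(x,v)\big)$.
\item\label{F2} The inequalities $E_k^+\leq0$ pass to a.e.\ limits $v_n\to v$, provided that for each $k$ the functions $(v_n-k)^+$ and $\one_{v_n>k}f(x,v_n)$ are dominated in $L^1_{loc}$. This is clear when $|\{v=k\}|=0$, and the other values of $k$ are reached from the right.
\end{enumerate}

\begin{definition}\label{def:P}
Let $u_0\in L^1_{loc}(\Omega)$.
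\begin{enumerate}[label=(\roman*)]
\item A lower function for $u_0$ is a subsolution $v$ in $Q$ such that $(v(t)-u_0)^+\to0$ in $L^1_{loc}(\Omega)$ as $t\to0$, and such that for each $T<\infty$ there is $\alpha\in C_c^+$ with $v\leq\alpha$ in $Q_T$.
\item An upper function for $u_0$ is a supersolution $w$ in $Q$ such that $(u_0-w(t))^+\to0$ in $L^1_{loc}(\Omega)$ as $t\to0$, and such that for each $T<\infty$ there is $\alpha\in C_c^+$ with $w\geq-\alpha$ in $Q_T$.
\item A function $u:Q\to\R$ is a Perron solution of \eqref{eq}--\eqref{ic} if it is the a.e.\ limit of a sequence of lower functions and also of a sequence of upper functions.
\end{enumerate}
\end{definition}

Condition (iii) allows mass to leave through $u=\pm\infty$, through $\pa\Omega$ or through spatial infinity, and it allows none to enter.

By a \emph{regular solution} on $[t_0,t_1]$ we mean a function $u\in C([t_0,t_1];L^1(\Omega))$ which is both a subsolution and a supersolution, and satisfies $|u|\leq\alpha$ for some $\alpha\in C_c^+$. We need the classical theory only in the following local form.

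\begin{proposition}[\cite{Kr}]\label{prop:K}
For every $\alpha\in C_c^+$ there are $\tau>0$ and $\alpha'\in C_c^+$ such that each datum with $|u_0|\leq\alpha$ generates a regular solution on $[0,\tau]$ with $|u|\leq\alpha'$. Two regular solutions satisfy
\begin{equation}\label{Kato}
\pa_t(u-\tilde u)^++\dv\big[\one_{u>\tilde u}(f(x,u)-f(x,\tilde u))\big]\leq0 .
\end{equation}
In particular $\int(u-\tilde u)^+dx$ is nonincreasing.
\end{proposition}

To deduce this from Kru\v{z}kov's theorem (see \cite{CMR} for a statement with $C^2$ fluxes), multiply $f$ by a cut-off function equal to $1$ near $\supp\alpha\times[-\max\alpha,\max\alpha]$. By the finite speed of propagation and the $L^\infty$ estimate, the cut-off has no effect for a short time.

Next we recall the kinetic formulation. Set
\[
\chi_u(t,x,\xi)=\one_{\xi<u(t,x)},\qquad a=\pa_\xi f(x,\xi),\qquad b=-\dv_xf(x,\xi),\qquad \cL=\pa_t+a\cdot\nabla_x+b\,\pa_\xi .
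\]
The field $(a,b)$ is $C^1$ and divergence free, and $b(x,0)=0$. Let $m^\pm[u]=-E_\xi^\pm[u]$, seen as distributions in $(t,x,\xi)$. Whenever they are defined, differentiation in $\xi$ gives
\begin{equation}\label{kin}
\cL\chi_u=\pa_\xi m^\pm[u].
\end{equation}
For a subsolution $v$, $m^+[v]$ is a nonnegative measure, and so is $m^-[w]$ for a supersolution $w$. If $u\leq\alpha$ with $\alpha$ continuous, then $m^+[u]=0$ in $\{\xi>\alpha(x)\}$. If $u\geq-\alpha$, then $m^-[u]=0$ in $\{\xi<-\alpha(x)\}$.

The next lemma is a local version of the uniqueness computation of \cite{Pe,Da}.

\begin{lemma}\label{lem:prod}
Let $O\subset Q\times\R$ be open and let $\chi_i=\chi_{u_i}$, $i=1,2$. Assume that in $O$
\[
\cL\chi_1=\pa_\xi m_1,\qquad \cL\chi_2=\pa_\xi m_2-\nu,
\]
where $m_1,m_2\geq0$ and $\nu$ are Radon measures. Then there is a measure $\pi$ in $O$ such that
\[
\cL\big[\chi_1(1-\chi_2)\big]\leq\pa_\xi\pi+\one_{\supp\chi_1}\nu^+,\qquad -m_2\leq\pi\leq m_1 .
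\]
Moreover $\pi$ vanishes in every open set where $\chi_1=0$ and $m_1=0$, and in every open set where $\chi_2=1$ and $m_2=0$.
\end{lemma}

\begin{proof}
A superscript $\e$ denotes convolution in $(t,x,\xi)$ with a nonnegative even mollifier. By the commutator lemma \cite[Lemma II.1]{DL}, $\cL\chi_i^\e-(\cL\chi_i)^\e\to0$ in $L^1_{loc}(O)$. Put $\pi_\e=m_1^\e(1-\chi_2^\e)-m_2^\e\chi_1^\e$. Up to a term which tends to $0$ in $L^1_{loc}(O)$,
\[
\cL\big[\chi_1^\e(1-\chi_2^\e)\big]=\pa_\xi\pi_\e+m_1^\e\,\pa_\xi\chi_2^\e+m_2^\e\,\pa_\xi\chi_1^\e+\chi_1^\e\nu^\e .
\]
The two middle terms are nonpositive. For a test function $\varphi\geq0$, the last term contributes at most $\int(\varphi\chi_1^\e)^\e\,d\nu^+$, and $\limsup(\varphi\chi_1^\e)^\e\leq\varphi\one_{\supp\chi_1}$ pointwise. Since $-m_2^\e\leq\pi_\e\leq m_1^\e$, we can take for $\pi$ a weak limit point of $\pi_\e$.
\end{proof}

\begin{lemma}\label{lem:comp}
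Let $v\leq\alpha$ be a subsolution and $w\geq-\alpha$ a supersolution in $Q_T$, with $\alpha\in C_c^+$. Then $t\mapsto\int(v-w)^+dx$ is a.e.\ equal to a nonincreasing function.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:prod} with $m_1=m^+[v]$, $m_2=m^-[w]$ and $\nu=0$. Let $R=\max\alpha$. The function $\chi_v(1-\chi_w)$ vanishes outside $\supp\alpha\times[-R,R]$, and its integral in $\xi$ is $(v-w)^+$. The measure $\pi$ vanishes for $|\xi|>R$. It remains to test with $\theta(t)\zeta(x)\kappa(\xi)\geq0$, where $\zeta=1$ near $\supp\alpha$ and $\kappa=1$ near $[-R,R]$.
\end{proof}

Hence a lower function $v$ for $u_0$ and an upper function $w$ for $\tilde u_0$ satisfy $\int(v-w)^+(t)\,dx\leq\int(u_0-\tilde u_0)^+dx$ for a.e.\ $t$. By Fatou's lemma, two Perron solutions satisfy
\begin{equation}\label{contr}
\int_\Omega(u(t)-\tilde u(t))^+dx\leq\int_\Omega(u_0-\tilde u_0)^+dx
\end{equation}
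for a.e.\ $t$. So there is at most one Perron solution, and it lies above every lower function and below every upper function for its datum.

\section{Global well-posedness for an arbitrary flux}\label{sec:main}

In this section we answer the question \eqref{Q}.

\begin{theorem}\label{thm:main}
Assume \eqref{H}. For every $u_0\in L^1(\Omega)$, the problem \eqref{eq}--\eqref{ic} has a unique Perron solution $u(t)=S_tu_0$. It belongs to $C([0,\infty);L^1(\Omega))$, the maps $S_t$ form a semigroup, and \eqref{contr} holds for all $t\geq0$.
\end{theorem}

The next statement relates this solution to the usual notions.

\begin{theorem}\label{thm:prop}
The solution $u$ of Theorem \ref{thm:main} has the following properties.
\begin{enumerate}[label=(\roman*)]
\item If $u_0$ generates a regular solution on $[0,T]$, then $u$ coincides with it on $[0,T]$.
\item Let $F(t,x)$ be the maximum of $|f(x,\xi)|$ for $\xi$ between $0$ and $u(t,x)$. In every open set where $F$ is locally integrable, $E_k^\pm[u]\leq0$ for all $k$, and so \eqref{K} holds. In every open set where $u$ is bounded, $u$ is also a weak solution of \eqref{eq}.
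\item If $u_0\geq0$, then $u\geq0$ and $u$ is the least upper function for $u_0$.
\end{enumerate}
\end{theorem}

We first build lower and upper functions. Let $(K_N)$ be an exhaustion of $\Omega$ by compact sets and fix $\alpha_1\in C_c^+$. Given $\alpha_N$, let $\tau_N$ and $\alpha_N'$ be provided by Proposition \ref{prop:K}, and choose $\alpha_{N+1}\in C_c^+$ with
\[
\alpha_{N+1}\geq\max(\alpha_N,\alpha_N'),\qquad \alpha_{N+1}\geq N\ \text{ on }K_N .
\]
For $N,M\geq1$ we define a function $u_{N,M}$, right continuous in time, as follows. It starts from $\max(-\alpha_M,\min(u_0,\alpha_N))$ and evolves as a regular solution, except that
\begin{itemize}
\item at the times in $\tau_N\N$ it is replaced by its minimum with $\alpha_N$ (upper cut);
\item at the times in $\tau_M\N$ it is replaced by its maximum with $-\alpha_M$ (lower cut).
\end{itemize}
The two cuts commute. Each is an order preserving contraction in $L^1$ which fixes $0$.

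\begin{lemma}\label{lem:scheme}
Let $u_0\in L^1(\Omega)$. The functions $u_{N,M}$ are defined for all $t\geq0$, and the following holds.
\begin{enumerate}[label=(\alph*)]
\item $-\alpha_{M+1}\leq u_{N,M}\leq\alpha_{N+1}$ and $u_{N,M+1}\leq u_{N,M}\leq u_{N+1,M}$.
\item There is $z\in L^\infty(0,\infty;L^1(\Omega))$ such that $|u_{N,M}|\leq z$ for all $N,M$.
\item $m^+[u_{N,M}]\geq0$ in $\{\xi>-\alpha_M(x)\}$ and $m^-[u_{N,M}]\geq0$ in $\{\xi<\alpha_N(x)\}$.
\item Define the monotone limits
\[
v_N=\lim_{M\to\infty}u_{N,M},\qquad w_M=\lim_{N\to\infty}u_{N,M},\qquad \uu=\lim_{N\to\infty}v_N,\qquad \ou=\lim_{M\to\infty}w_M .
\]
Then $v_N\leq\uu\leq\ou\leq w_M$, and $\uu(t),\ou(t)\to u_0$ in $L^1(\Omega)$ as $t\to0$. Each $v_N$ is a lower function and each $w_M$ is an upper function for $u_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $U_N$ be the regular solution on $[0,\tau_N]$ with datum $\alpha_N$, so that $0\leq U_N\leq\alpha_{N+1}$. On $[i\tau_N,(i+1)\tau_N)$ we have $u_{N,M}(t)\leq U_N(t-i\tau_N)$ as long as the left-hand side is defined. Indeed this is true at $t=i\tau_N$, and it is preserved by the evolution and by lower cuts. The lower bound is symmetric. With these two bounds, Proposition \ref{prop:K} continues $u_{N,M}$ by steps of a fixed length, hence for all time.

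The inequality $u_{N,M}\leq u_{N+1,M}$ holds at $t=0$. It is preserved by the evolution, by the common lower cuts and by the upper cuts of $u_{N,M}$. It is preserved by the upper cuts of $u_{N+1,M}$ because $u_{N,M}\leq\alpha_{N+1}$. The monotonicity in $M$ is symmetric.

(b) We have $\|u_{N,M}(t)\|_{1}\leq\|u_0\|_1$. By monotone convergence, $z=\sup_Nu_{N,1}^++\sup_Mu_{1,M}^-$ is suitable.

(c) Between two cuts $u_{N,M}$ is a subsolution. An upper cut decreases $(u-\xi)^+$, and a lower cut does not change it where $\xi>-\alpha_M(x)$. This proves the first assertion, and the second is symmetric.

(d) The ordering follows from (a). Given $\e>0$, choose $\phi\in C_c(\Omega)$ with $\|u_0-\phi\|_1\leq\e$, and let $W$ be its regular solution on some interval $[0,\tau]$. For large $N$ and $M$ the cuts fix $W(t)$, so that $\|u_{N,M}(t)-W(t)\|_1\leq\e$ on $[0,\tau]$. The same bound holds for $\uu$ and $\ou$, which therefore tend to $u_0$ as $t\to0$. The argument of (c) gives $E_k^+[u_{N,M}]\leq0$ in the open set $\{\alpha_M(x)>-k\}$, and these sets exhaust $Q$ as $M\to\infty$. By \ref{F2}, $v_N$ is a subsolution. Since $v_N\leq\alpha_{N+1}$ and $v_N\leq\uu$, it is a lower function. The case of $w_M$ is symmetric.
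\end{proof}

Existence is now reduced to the following statement.

\begin{proposition}\label{prop:key}
We have $\uu=\ou$ a.e.\ in $Q$.
\end{proposition}

Before the proof we introduce the test functions which separate high values from low values. Fix $T<\infty$. Let $(p_i)\subset C_c^\infty(\Omega)$ be a locally finite partition of unity, and set
\[
\zeta_n=\sum_{i\leq n}p_i,\qquad P=\sum_i|\nabla p_i|,\qquad \Lambda(x)=1+\max_{|\xi|\leq1}\big(|a|+|\pa_\xi b|\big).
\]
If the numbers $\e_i\in(0,1]$ are small enough, the smooth function $\delta=\sum\e_ip_i$, with values in $(0,1]$, satisfies
\begin{equation}\label{delta}
\int_\Omega\Lambda\,\big(\delta+|\nabla\delta|+\delta P\big)\,dx<\infty .
\end{equation}
Take $H$ smooth and nondecreasing, with $H=0$ on $(-\infty,1/3]$ and $H=1$ on $[2/3,\infty)$. Put
\[
\psi_+(x,\xi)=H\big(\xi/\delta(x)\big),\qquad \psi_-(x,\xi)=H\big(1+\xi/\delta(x)\big).
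\]
Since $|b|\leq\Lambda|\xi|$ for $|\xi|\leq1$, we have $\int|\cL\psi_\pm|\,d\xi\leq\Lambda(\delta+|\nabla\delta|)$.

Let $\Psi_\pm$ be the set of smooth functions $\psi:Q_T\times\R\to[0,1]$ which are nondecreasing in $\xi$ and equal to $\psi_\pm$ outside a compact subset of $Q_T\times\R$. By \eqref{delta},
\begin{equation}\label{Lpsi}
\cL\psi\in L^1(Q_T\times\R)\qquad\text{for all }\psi\in\Psi_+\cup\Psi_- .
\end{equation}
Finally, we call \emph{defect measure} of a function $u$ any Radon measure $m\geq0$ on $Q_T\times\R$ such that $\cL\chi_u=\pa_\xi m$. Nothing is required as $|\xi|\to\infty$.

\begin{lemma}\label{lem:least}
If $u$ has a defect measure, then it has a least one, $m_*$. If $\int\pa_\xi\psi_+\,dm_*<\infty$, then
\[
\inf_{\psi\in\Psi_+}\int\pa_\xi\psi\,dm_*=0 .
\]
The same is true with $\psi_-$ and $\Psi_-$.
\end{lemma}

\begin{proof}
Fix a probability density $\rho\in C_c^\infty(\R)$, and enumerate as $(\rho_i)_{i\geq1}$ the functions $q^{-1}\rho((\xi-p)/q)$ with $p$ and $q>0$ rational. Given a defect measure $m$, consider the measures $\int\rho_i(\xi)\,m(\cdot,d\xi)$ on $Q_T$, and let $\lambda\geq0$ be their greatest lower bound. Set
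\[
m_*=m-\lambda\otimes d\xi,\qquad \mu_i=\int\rho_i(\xi)\,m_*(\cdot,d\xi).
\]
Then $\mu_i\geq0$ and $\bigwedge_{i\geq1}\mu_i=0$. By continuity in $p$, the mollifications of $m_*$ in $\xi$ are nonnegative, hence $m_*\geq0$. Since $\pa_\xi m_*=\pa_\xi m$, it is a defect measure. Any other one has the form $m_*+\lambda'\otimes d\xi$ with $-\lambda'\leq\mu_i$ for all $i$, so that $\lambda'\geq0$. Thus $m_*$ is the least.

Now let $\mu_0=\int\pa_\xi\psi_+\,m_*(\cdot,d\xi)$, a finite measure on $Q_T$, and let $\e>0$. The finite measures $\mu_0\wedge\mu_1\wedge\dots\wedge\mu_n$ decrease to $0$. So for some $n$ there is a Borel partition $B_0,\dots,B_n$ of $Q_T$ with $\sum_{i=0}^n\mu_i(B_i)<\e$. For $1\leq i\leq n$ choose compact sets $C_i\subset B_i$ with $\sum\mu_0(B_i\setminus C_i)<\e$. Then choose $\phi_i\in C_c^\infty(Q_T;[0,1])$ with disjoint supports, such that $\phi_i=1$ on $C_i$ and $\sum\int\phi_i\,d\mu_i<2\e$. The function
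\begin{equation}\label{glue}
\psi=\Big(1-\sum_{i=1}^n\phi_i\Big)\psi_++\sum_{i=1}^n\phi_i\int_{-\infty}^\xi\rho_i
\end{equation}
belongs to $\Psi_+$, and
\[
\int\pa_\xi\psi\,dm_*=\int\Big(1-\sum_{i=1}^n\phi_i\Big)d\mu_0+\sum_{i=1}^n\int\phi_i\,d\mu_i<4\e .
\]
The proof for $\Psi_-$ is identical.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
By Lemma \ref{lem:scheme} and a diagonal argument, each of $\ou$ and $\uu$ is the a.e.\ limit in $Q_T$ of a sequence $u_j=u_{N_j,M_j}$ with $N_j,M_j\to\infty$. For such a sequence we write $\chi_j=\chi_{u_j}$ and $m_j^\pm=m^\pm[u_j]$. Throughout, $\theta\in C_c^\infty((0,T);[0,1])$.

Let $\psi\in\Psi_+$. Apart from a compact set, its support lies in $\{\xi\geq\delta(x)/3\}$. So for large $j$ the support of $\theta\psi$ is contained in
\[
O_j=\{\xi>-\alpha_{M_j}(x)\},
\]
where $m_j^+\geq0$. It meets the set $\{\xi\leq\alpha_{N_j+1}(x)\}$, which carries $\chi_j$ and $m_j^+$, in a compact set. Thus $\theta\psi$ can be used as a test function below. Note also that $\psi\chi_j\leq\psi\one_{\xi<z}$, and that the integral of the latter function in $(x,\xi)$ is bounded on $(0,T)$. The symmetric remarks apply to $\theta(1-\psi)$, $1-\chi_j$ and $m_j^-$ when $\psi\in\Psi_-$.

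\medskip
\noindent\textbf{Step 1:} \emph{Defect measures of the limits.}
For $\psi\in\Psi_+$ and $j$ large, \eqref{kin} gives
\[
\int\theta\,\pa_\xi\psi\,dm_j^+=\int\chi_j\,(\theta'\psi+\theta\,\cL\psi).
\]
Let $\theta$ increase to $1$ with $\|\theta'\|_1\leq2$. By \eqref{Lpsi}, $\int\pa_\xi\psi\,dm_j^+$ is bounded independently of $j$. Formula \eqref{glue} shows that $\pa_\xi\psi$ can be made positive at any given point. Hence the measures $m_j^+$ are locally bounded. A subsequence converges to a defect measure of $\lim u_j$ for which $\pa_\xi\psi_+$ is integrable. In the same way the measures $m_j^-$ yield a defect measure for which $\pa_\xi\psi_-$ is integrable.

Let $\om$ and $\um$ be the least defect measures of $\ou$ and $\uu$. They lie below the measures just found, so
\begin{equation}\label{fin}
\int\pa_\xi\psi\,d(\om+\um)<\infty\qquad\text{for all }\psi\in\Psi_+\cup\Psi_- .
\end{equation}

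\noindent\textbf{Step 2:} \emph{High and low values.}
Fix $\psi_1\in\Psi_+$ and $\psi_2\in\Psi_-$. Since $\uu\leq\ou$, we have
\[
G:=\chi_{\ou}\,(1-\chi_{\uu})=\chi_{\ou}-\chi_{\uu}.
\]
Take $u_j\to\ou$. Apply Lemma \ref{lem:prod} in $O_j$ to the pair $(u_j,\uu)$, with $m_1=m_j^+$, $m_2=\um$ and $\nu=0$. The measure $\pi$ vanishes in $\{\xi>\alpha_{N_j+1}(x)\}$ and satisfies $\pi\geq-\um$. Therefore
\[
-\int\chi_j(1-\chi_{\uu})\,\cL(\theta\psi_1)\leq-\int\theta\,\pa_\xi\psi_1\,d\pi\leq\int\theta\,\pa_\xi\psi_1\,d\um .
\]
By dominated convergence,
\begin{equation}\label{high}
-\int G\,\cL(\theta\psi_1)\leq\int\theta\,\pa_\xi\psi_1\,d\um .
\end{equation}
Next take $u_j\to\uu$. Apply Lemma \ref{lem:prod} in $\{\xi<\alpha_{N_j}(x)\}$ to the pair $(\ou,u_j)$, with $m_1=\om$ and $m_2=m_j^-$. We test with $\theta(1-\psi_2)$, use $\pi\leq\om$ and pass to the limit. This gives
\begin{equation}\label{low}
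-\int G\,\cL\big(\theta(1-\psi_2)\big)\leq\int\theta\,\pa_\xi\psi_2\,d\om .
\end{equation}

\noindent\textbf{Step 3:} \emph{Intermediate values.}
We have the equality $\cL G=\pa_\xi(\om-\um)$. Test it with $\theta\zeta_n(\psi_2-\psi_1)$, which has compact support and need not have a sign. For large $n$, the term containing $\nabla\zeta_n$ is at most $2T\int\Lambda\delta|\nabla\zeta_n|\,dx$. It tends to $0$ by \eqref{delta}, because $|\nabla\zeta_n|\leq P$ and $\nabla\zeta_n\to0$ pointwise. The other terms converge by \eqref{delta}, \eqref{Lpsi} and \eqref{fin}. Hence
\begin{equation}\label{mid}
-\int G\,\cL\big(\theta(\psi_2-\psi_1)\big)=\int\theta\,(\pa_\xi\psi_1-\pa_\xi\psi_2)\,d(\om-\um).
\end{equation}

\noindent\textbf{Step 4:} \emph{Conclusion.}
The three test functions in \eqref{high}, \eqref{low} and \eqref{mid} add up to $\theta$. The right-hand sides of \eqref{high} and \eqref{low} cancel with two terms of \eqref{mid}, and we are left with
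\[
-\int_0^T\theta'(t)\int_\Omega(\ou-\uu)\,dx\,dt\leq\int\pa_\xi\psi_1\,d\om+\int\pa_\xi\psi_2\,d\um .
\]
Here $\psi_1$ and $\psi_2$ can be chosen independently of each other. By Lemma \ref{lem:least}, the right-hand side is as small as we wish. So $\int(\ou-\uu)\,dx$ is essentially nonincreasing on $(0,T)$. It is nonnegative and tends to $0$ as $t\to0$ by Lemma \ref{lem:scheme}(d). Hence it vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:scheme}(d) and Proposition \ref{prop:key}, $u=\uu=\ou$ is a Perron solution. Uniqueness and \eqref{contr} for a.e.\ $t$ were proved in Section \ref{sec:def}.

Let $\omega(h)$ be the essential supremum of $\|u(t)-u_0\|_1$ over $(0,h)$, so that $\omega(h)\to0$ as $h\to0$. Apply Lemma \ref{lem:comp} to $v_N(\cdot+h)$ and $w_M$. Since $v_N\leq u\leq w_M$, we get for a.e.\ $t$
\[
\int\big(v_N(t+h)-w_M(t)\big)^+dx\leq\limsup_{s\to0}\|u(s+h)-u(s)\|_1\leq2\omega(2h).
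\]
The same bound holds for $v_N(t)$ and $w_M(t+h)$. Thus $\|u(t+h)-u(t)\|_1\leq4\omega(2h)$ for a.e.\ $t$, and $u$ has a uniformly continuous representative with values in $L^1(\Omega)$. For this representative, $v_N(\cdot+h)$ and $w_M(\cdot+h)$ are lower and upper functions for $u(h)$. So $u(\cdot+h)$ is the Perron solution with datum $u(h)$, which is the semigroup property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:prop}]
(i) By Lemma \ref{lem:comp}, the regular solution lies between $v_N$ and $w_M$ for all $N,M$.

(ii) Since $v_N\leq u$, we have $\one_{v_N>k}|f(x,v_N)|\leq F+\max_{|\xi|\leq|k|}|f(x,\xi)|$. Hence \ref{F2} gives $E_k^+[u]\leq0$, and the functions $w_M$ give $E_k^-[u]\leq0$. Where $u$ is bounded, the first inequality with $k<\inf u$ and the second with $k>\sup u$ yield \eqref{eq}.

(iii) The function $0$ is a lower function, so $0\leq u\leq w_M$. By \ref{F2}, $u$ is a supersolution, hence an upper function. It lies below all the others.
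\end{proof}

\begin{remark}
For $k\geq0$, all the terms of $E_k^+[v_N]$ have compact support in $\Omega$, and so do those of $E_{-k}^-[w_M]$. Suppose that $\Omega$ is bounded, $f$ is smooth up to $\pa\Omega$ and $u$ is bounded. Then $E_k^+[u]\leq0$ and $E_{-k}^-[u]\leq0$ hold for $k\geq0$ with test functions which need not vanish on $\pa\Omega$. This is the form given in \cite{Ca} to the homogeneous boundary condition of \cite{BLN}.
\end{remark}

Our next result shows that the same solution is selected by damping. It applies for instance to $\pa_tu+\dv(g(x)u^2)=-\e u^3$ with $g$ and $u_0$ compactly supported and $u_0$ bounded.

\begin{corollary}\label{cor:damp}
Let $r_n\in C(\Omega\times\R)$ satisfy $\xi\,r_n(x,\xi)\geq0$ and $r_n\to0$ locally uniformly. Let $u_n\in C([0,T];L^1(\Omega))$ be bounded entropy solutions of
\[
\pa_tu_n+\dv f(x,u_n)=-r_n(x,u_n),
\]
each with compact support in $[0,T]\times\Omega$. If $u_n(0)\to u_0$ in $L^1(\Omega)$, then $u_n$ converges in $L^1(Q_T)$ to the Perron solution.
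\end{corollary}

\begin{proof}
The kinetic form of the equation is $\cL\chi_{u_n}=\pa_\xi m_n-\nu_n$, where $m_n\geq0$ vanishes for large $|\xi|$ and $\nu_n=r_n(x,u_n)\,\delta_{\xi=u_n}$. Repeat the proof of Lemma \ref{lem:comp} for the pair $(v_N,u_n)$, keeping the term in $\nu^+$ of Lemma \ref{lem:prod}. Since $r_n\leq0$ for $\xi\leq0$, we obtain for a.e.\ $t<T$
\[
\int(v_N-u_n)^+(t)\,dx\leq\|u_0-u_n(0)\|_1+T\int_{\supp\alpha_{N+1}}\ \max_{0\leq\xi\leq\alpha_{N+1}(x)}r_n(x,\xi)\,dx .
\]
For fixed $N$ the right-hand side tends to $0$. By symmetry $(u_n-w_M)^+\to0$ in $L^1(Q_T)$ for fixed $M$. Finally $v_N$ and $w_M$ tend to $u$ in $L^1(Q_T)$.
\end{proof}

Integrability can be dropped when the speed of propagation is finite far away.

\begin{corollary}\label{cor:loc}
Let $\Omega=\R^d$ and $u_0\in L^1_{loc}(\R^d)$. Assume that there are a lower function $W^-\leq0$ and an upper function $W^+\geq0$ for $u_0$, and constants $c,R>0$, such that $|\pa_\xi f(x,\xi)|\leq c$ whenever $|x|\geq R$ and $W^-(t,x)\leq\xi\leq W^+(t,x)$. Then \eqref{eq}--\eqref{ic} has a unique Perron solution.
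\end{corollary}

\begin{proof}
The functions $u_{N,M}$ can be built for any measurable datum, and they increase with it. For the datum $u_0^+$ the lower cuts are inactive, so they are lower functions for $u_0^+$, and they lie below $W^+$. The case of $-u_0^-$ is symmetric. Hence the functions $u_{N,M}$ built from $u_0$ and from $u_0\one_{|x|<L}$ all lie between $W^-$ and $W^+$. By \eqref{Kato} the two families coincide for $|x|<L-ct$ and $t<(L-R)/c$. Letting $L\to\infty$, we see that $v_N$ and $w_M$ are lower and upper functions for $u_0$ with a common limit.
\end{proof}

If $\pa_\xi f$ is bounded for large $|x|$, one may take $W^\pm=\pm\infty$. For $d=1$ and $f=g(x)u^2$ with $g$ bounded, the choice $W^\pm=\pm C|g|^{-1/2}$ covers all locally integrable data with bounded flux, the class used in \cite{GSV}.

\section{Conservation of mass for the flux $g(x)u^2$}\label{sec:mass}

In this section $\Omega=\R^d$ and the equation is
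\begin{equation}\label{B}
\pa_tu+\dv\big(g(x)u^2\big)=0,
\end{equation}
with $g\in C_c^2(\R^d;\R^d)$. Let $\Phi_s$ be the flow of $g$, let $J_s=\det D\Phi_s$, and set
\[
\ell(x)=\frac12\int_0^\infty J_s(x)^{1/2}\,ds\in(0,\infty].
\]
The characteristic which starts at $x$ with the value $\xi>0$ blows up at time $\ell(x)/\xi$.

\begin{theorem}\label{thm:mass}
For every nonnegative $u_0\in L^1(\R^d)$ and every $T>0$,
\begin{equation}\label{massbound}
\int\min\big(u_0,\ell/T\big)\,dx\leq\int S_Tu_0\,dx\leq\int u_0\,dx .
\end{equation}
All nonnegative integrable Perron solutions of \eqref{B} conserve mass if and only if $\ell=\infty$ almost everywhere.
\end{theorem}

\begin{proof}
We write $\pa_g$ for the derivative along the flow, and use the identity $J_{s+\sigma}(x)=J_s(\Phi_\sigma x)J_\sigma(x)$.

\medskip
\noindent\textbf{Step 1:} \emph{Proof of \eqref{massbound}.}
The upper bound follows from \eqref{contr}. For $L>0$ consider the bounded $C^1$ function $\ell_L=\frac12\int_0^LJ_s^{1/2}ds$. We have $\ell_L(\Phi_\sigma x)J_\sigma(x)^{1/2}=\frac12\int_\sigma^{\sigma+L}J_s(x)^{1/2}ds$. Differentiating at $\sigma=0$ gives
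\[
2\,\pa_g\ell_L+\ell_L\dv g=J_L^{1/2}-1 .
\]
So $W=\ell_L/(T-t)$ satisfies $\pa_tW+\dv(gW^2)=\ell_LJ_L^{1/2}(T-t)^{-2}\geq0$, and it is a supersolution in $Q_T$ by \ref{F1}. Let $\tilde u$ be the Perron solution with datum $\min(u_0,\ell_L/T)$. Lemma \ref{lem:comp}, applied to its lower functions, gives $0\leq\tilde u\leq W$. By Theorem \ref{thm:prop}(ii), $\tilde u$ is a weak solution in $Q_T$. Its flux has compact support, so its mass is constant on $[0,T)$, and on $[0,T]$ by continuity. Since $S_Tu_0\geq\tilde u(T)$, the lower bound follows as $L\to\infty$. In particular mass is conserved if $\ell=\infty$ a.e.

\medskip
\noindent\textbf{Step 2:} \emph{Loss of mass.}
Assume that $E=\{\ell\leq C\}$ has positive measure for some $C$. This set is compact, since $\ell$ is lower semicontinuous and infinite outside $\supp g$. Set
\[
V=\bigcup_{s\geq0}\Phi_s(E),\qquad E'=\bigcup_{-1\leq s\leq0}\Phi_s(E).
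\]
Then $\ell$ is bounded on $E'$, and $\one_V(x)\leq\int_0^\infty\one_{E'}(\Phi_{-s}x)\,ds$. Moreover $\ell(\Phi_sy)J_s(y)^{1/2}\leq\ell(y)$ for $s\geq0$. Therefore
\[
\int_V\ell\,dx\leq\int_{E'}\int_0^\infty\ell(\Phi_sy)J_s(y)\,ds\,dy\leq2\int_{E'}\ell^2\,dy<\infty .
\]
Define
\[
Z(x)=\frac12\int_{-\infty}^0\one_V(\Phi_sx)\,J_s(x)^{1/2}\,ds .
\]
A change of variables gives $\int Z=\int_V\ell\in(0,\infty)$. Also $Z=0$ outside $V$, because $V$ is forward invariant. Along each orbit on which it is finite, $Z$ is locally Lipschitz and $2\,\pa_gZ+Z\dv g=\one_V$. Hence $w=Z/(1+t)$ satisfies
\[
\pa_tw+\pa_g(w^2)+w^2\dv g=0\quad\text{a.e.}
\]

If a bounded function $h$ is uniformly Lipschitz along the orbits, then $\dv(gh)=\pa_gh+h\dv g$ in the sense of distributions. This follows by differentiating at $\sigma=0$ the constant function $\sigma\mapsto\int(h\varphi)(\Phi_\sigma x)J_\sigma(x)\,dx$, where $\varphi$ is a test function. Taking $h=\min(w,k)^2$, we find $E_k^-[w]=0$ for $k>0$, and this is trivial for $k\leq0$. So $w$ is an upper function for $Z$. Thus $S_tZ\leq Z/(1+t)$, and this solution loses mass.
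\end{proof}

\section{Non-existence of Kru\v{z}kov solutions in the multi-D case}\label{sec:non}

In this section we show that \eqref{K} cannot serve as a basis for the theory when $d\geq2$. By a \emph{Kru\v{z}kov solution} on $(0,T)$ we mean a function $w$ such that $w$ and $f(x,w)$ belong to $L^1_{loc}(Q_T)$, the inequalities \eqref{K} hold, and $w(t)\to u_0$ in $L^1_{loc}$ as $t\to0$. As in \cite{GSV}, it is not required to be a weak solution.

\begin{theorem}\label{thm:non}
Let $d\geq2$ and $\Omega=\R^d$.
\begin{enumerate}[label=(\roman*)]
\item There are $g\in C_c^\infty(\R^d;\R^d)$ and a bounded, compactly supported datum for which \eqref{B} has no Kru\v{z}kov solution on $(0,T)$ if $T>1$.
\item There are a bounded field $g\in C^\infty(\R^d;\R^d)$ and a datum in $L^1\cap L^\infty$ for which \eqref{B} has no Kru\v{z}kov solution on $(0,T)$ for any $T>0$.
\end{enumerate}
\end{theorem}

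We first compute a Perron solution. It is the one-dimensional blow-up profile of \cite{CDT,GSV}, wound around an attracting cycle. Let $(r,\vartheta)$ be polar coordinates in the plane $(x_1,x_2)$, and let $y=(r^2/2-1,x_3,\dots,x_d)\in\R^{d-1}$, so that $dx=d\vartheta\,dy$. Set $D=\{|y|<1/2\}$ and $\Gamma=\{y=0\}$. Choose $g\in C_c^\infty(\R^d;\R^d)$ with
\[
g=\pa_\vartheta-\frac1{d-1}\,y\cdot\nabla_y\qquad\text{near }\overline D .
\]
Let $s(x)=-(d-1)\log(2|y|)$ in $D$ and $s=0$ elsewhere. Then $g\neq0$ and $\dv g=-1$ on $\overline D$, and $g\cdot\nabla s=1$ in $D\setminus\Gamma$. Also $|\{s>\sigma\}|=|D|e^{-\sigma}$ for $\sigma\geq0$.

\begin{lemma}\label{lem:ex}
With the convention $1/0=\infty$, the Perron solution with datum $\one_D$ is
\begin{equation}\label{explicit}
u(t,x)=\min\Big\{\frac{e^{s(x)/2}-1}{t},\ \frac1{(1-t)^+}\Big\}.
\end{equation}
For $t\geq1$ it satisfies $\int u\,dx=|D|/t$ and $\int_Du^2\,dx=\infty$.
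\end{lemma}

\begin{proof}
In $D\setminus\Gamma$ the equation reads $\pa_tu+g\cdot\nabla(u^2)=u^2$, and both expressions in \eqref{explicit} solve it where they are finite. Outside $D$ we have $u=0$. Also $u(t)\to\one_D$ in $L^1$ as $t\to0$. For each $n$ the function $\min(u,n)$ is locally Lipschitz in $Q$. By \ref{F1}, $u$ is an upper function. Since $\dv(gn^2)<0$ in $D$, the functions $\min(u,n)$ are lower functions. Hence $u$ is the Perron solution. For $t\geq1$ and $p=1,2$, the integral of $u^p$ equals $|D|\,t^{-p}\int_0^\infty(e^{\sigma/2}-1)^pe^{-\sigma}d\sigma$.
\end{proof}

Here $\ell=1$ on $D$, so this example also gives equality in the lower bound of \eqref{massbound}.

\begin{proof}[Proof of Theorem \ref{thm:non}]
(i) Suppose that $w$ is a Kru\v{z}kov solution on $(0,T)$ with datum $\one_D$, and let $u$ be given by \eqref{explicit}. Put $q(w,k)=\sgn(w-k)(w^2-k^2)$. We claim that
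\begin{equation}\label{ws}
\pa_t|w-u|+\dv\big(g\,q(w,u)\big)\leq0\qquad\text{in }(0,T)\times(\R^d\setminus\Gamma).
\end{equation}
Let $\varphi\geq0$ be a test function in this set, where $u$ is a locally Lipschitz solution, and let $\varrho_\e$ be a mollifier. In \eqref{K} take $k=u(t',x')$ and the test function $\varphi(t,x)\varrho_\e(t-t',x-x')$, then integrate in $(t',x')$. The derivatives falling on $\varrho_\e$ can be moved onto $u$ by an integration by parts in $(t',x')$, using $\pa_kq=-2k\sgn(w-k)$. Together with the last term of \eqref{K}, they give
\[
\iint\varphi\,\varrho_\e\,\sgn(w-u)\Big[\pa_{t'}u+g(x)\cdot\nabla_{x'}(u^2)+u^2\dv g(x)\Big],
\]
where $u=u(t',x')$. The bracket vanishes when $x$ is replaced by $x'$, so it is $O(\e)$. The terms with derivatives on $\varphi$ converge, and \eqref{ws} follows.

Let $\eta\in C_c^\infty(\R^d;[0,1])$ be equal to $1$ near $\supp g$, and set $\eta_n=\eta\,(1-H(s-n))$ for $n\geq1$, with $H$ as in Section \ref{sec:main}. Then $\eta_n$ vanishes near $\Gamma$, and $g\cdot\nabla\eta_n=-H'(s-n)\leq0$. Since $u\geq0$, we have $q(w,u)\geq-w^2$. So \eqref{ws} gives
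\[
\frac{d}{dt}\int|w-u|\,\eta_n\,dx\leq\|H'\|_\infty\int_{\{s>n\}}w^2\,dx .
\]
As $g$ does not vanish on $\overline D$, the function $w^2$ is integrable on $(t_1,t_2)\times D$ for $0<t_1<t_2<T$. Letting $n\to\infty$, we find that $\int|w-u|\eta\,dx$ is essentially nonincreasing. It tends to $0$ as $t\to0$, hence $w=u$ on $(0,T)\times D$. If $T>1$, this contradicts Lemma \ref{lem:ex}.

(ii) We place side by side infinitely many rescaled blocks which do not interact, a device used in \cite{GGJJ} to produce a loss of regularity at every positive time. Let $\lambda_n=2^{-n}$, and choose points $z_n\to\infty$ such that the sets $z_n+\lambda_n\supp g$ are disjoint. Consider the field and the datum
\[
\sum_ng\Big(\frac{x-z_n}{\lambda_n}\Big),\qquad u_0=\sum_n\one_{z_n+\lambda_nD}.
\]
The field is smooth and bounded, and $u_0\in L^1\cap L^\infty$. If $w$ is a Kru\v{z}kov solution on $(0,T)$, then $w(\lambda_nt,z_n+\lambda_nx)$ solves the problem of part (i) on $(0,T/\lambda_n)$, in a neighbourhood of $\supp g$. The proof of (i) only uses such a neighbourhood. Hence $T\leq\lambda_n$ for all $n$, which is impossible.
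\end{proof}

\end{document}
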